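\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bA}{\mathfrak A}
\newcommand{\bC}{\mathfrak C}
\newcommand{\cB}{\mathcal B}
\numberwithin{equation}{section}

\title{Solving Constraints over Stable $\omega$-categorical Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the constraint satisfaction problem for stable $\omega$-categorical structures. This problem can be undecidable. We prove that it is in P or NP-hard whenever the structure expands a monoid or an algebra from a congruence modular variety, such as a group, a ring, a module, or a quasigroup. The additional relations are arbitrary and need not be definable in the algebra. The tractable case is the one where the model-complete core has a pseudo-Siggers polymorphism; in the remaining case, and only then, the structure primitively positively constructs the triangle. In the tractable case the core is a finite semilattice of abelian groups, and every primitive positive definable relation contains the generic points of an associated coset.
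\end{abstract}

\maketitle

\section{Introduction}
Over a finite group, systems of equations with constants are easy to solve if the group is abelian, and NP-complete otherwise~\cite{GR}. Similar dichotomies hold for finite monoids, by Kl\'ima, Tesson, and Th\'erien~\cite{KTT}, and for finite algebras in congruence modular varieties, by Larose and Z\'adori~\cite{LZ}. These are statements about \emph{constraint satisfaction problems}. For a structure $\bA$ with a finite signature, called the \emph{template}, $\Csp(\bA)$ asks whether a given conjunction of atomic formulas has a solution in $\bA$. Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} proved that this problem is in P or NP-complete for every finite $\bA$.

The methods behind these results make sense for all $\omega$-categorical templates, but that class is too large for a classification. It is natural to impose, in addition, the basic tameness condition of model theory, and to ask:
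\begin{center}
\emph{Is the CSP of every stable $\omega$-categorical structure in P or NP-hard?}
\end{center}
The answer is positive for reducts of unary structures~\cite{BM}, more generally for monadically stable structures~\cite{Bodor}, and for structures preserved by a primitive action of the infinite symmetric group~\cite{BB}. None of these classes contains an infinite group. Bossi\`ere~\cite{Bossiere} treated nearly all reducts of the infinite vector space over the two-element field. Bodirsky and Quinn-Gregson~\cite{BQ} treated $\omega$-categorical abelian groups with the single additional relation $\neq$. On the other hand, Bodirsky, Bradley-Williams, Hrushovski, and Spiess~\cite{BBHS} recently found continuum many different CSPs of stable $\omega$-categorical structures, so that most of them are undecidable.

In this article we answer the question for all templates that expand a monoid or an algebra in a congruence modular variety. This class still contains undecidable problems (Remark~\ref{rem:sharp}). We do not answer the question for templates without such operations.

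\subsection{Applications}
Groups, rings, modules, Lie algebras, quasigroups, and lattices all lie in congruence modular varieties. Hence, over every stable $\omega$-categorical algebra of one of these kinds, and over every such monoid, solving systems of equations and disequalities is in P or NP-hard. This remains true if finitely many constants may appear in the input.

The constraints may also be given by any fixed finite set of first-order formulas. Since all modules are stable, we obtain a dichotomy for every first-order reduct of an $\omega$-categorical module that contains the relation $x-y+z=w$. Finally, one may add relations that the algebra does not define, as long as the result is stable and $\omega$-categorical.

\subsection{Results}
We say that a structure $\bA$ \emph{carries} an algebra if the algebra has domain $A$ and the graphs of its operations are primitive positive definable in $\bA$. For a monoid we require this only of the multiplication. The remaining terminology is explained in Section~\ref{sect:approach}.

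\begin{theorem}\label{thm:main}
Let $\bA$ be a stable $\omega$-categorical structure with a finite signature that carries a monoid or an algebra in a congruence modular variety. Then exactly one of the following holds.
\begin{itemize}
\item The model-complete core of $\bA$ has a pseudo-Siggers polymorphism; in this case $\Csp(\bA)$ is in P.
\item $\bA$ pp-constructs $K_3$; in this case $\Csp(\bA)$ is NP-hard.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:class} adds a structural description of the first case. We do not assume $\omega$-stability, homogeneity, or the existence of a Ramsey expansion.

Splitting a polymorphism of a monoid into commuting unary maps is a known technique for finite monoids~\cite{KTT,LZ}. Evaluating the pseudo-Siggers identity on these maps, and comparing the kernels of its two sides, is due to~\cite{BQ}. We iterate these arguments to obtain arbitrarily many non-trivial coordinates, and then use stability to bound their number. The rank computation involved is of the kind used in Zilber's indecomposability theorem (see~\cite{Poizat}), and its conclusion resembles the Hrushovski--Pillay description of one-based groups~\cite{HP}. Related dichotomies outside the $\omega$-categorical setting concern expansions of $(\mathbb Q;+)$~\cite{BJO} and of $(\mathbb Z;+,1)$~\cite{BMMM}, and promise problems for monoids with additional relations~\cite{LMZ}.

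\subsection{Outline}
Section~\ref{sect:approach} collects the results that we use. Section~\ref{sect:modular} reduces the congruence modular case to the case of monoids. In Section~\ref{sect:monoids} we determine the structure of the monoid in the presence of a pseudo-Siggers polymorphism, and in Section~\ref{sect:relations} that of the relations. Section~\ref{sect:tractable} contains the algorithm and the classification. Open problems are listed in Section~\ref{sect:conclusion}.

\section{The Algebraic Approach}\label{sect:approach}
All structures are finite or countably infinite. Templates have a finite relational signature; an operation stands for its graph and a constant for a one-element relation. A structure $\bA$ is \emph{$\omega$-categorical} if $\Aut(\bA)$ has finitely many orbits on $A^k$ for every $k$. Its \emph{definable} relations (first-order, without parameters) are then exactly the unions of orbits. Naming finitely many constants preserves $\omega$-categoricity. In an algebra carried by an $\omega$-categorical structure, the one-generated subalgebras have bounded finite size. See~\cite{Hodges} for these facts.

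\subsection{Cores and polymorphisms}
A formula is \emph{primitive positive (pp)} if it is an existentially quantified conjunction of atomic formulas, equality included. A \emph{polymorphism} of $\bA$ is a homomorphism $f\colon\bA^n\to\bA$. We apply polymorphisms to tuples entrywise; they preserve all pp-definable relations. We write $\hat f$ for the endomorphism $x\mapsto f(x,\dots,x)$.

The structure $\bA$ \emph{pp-constructs $K_3$} if there is a pp-definable $E\subseteq A^d\times A^d$ such that the digraph $(A^d;E)$ is homomorphically equivalent to the triangle $K_3$. In this case $3$-colourability reduces to $\Csp(\bA)$, which is therefore NP-hard. The property is invariant under homomorphic equivalence.

An $\omega$-categorical structure is a \emph{model-complete core} if each endomorphism agrees on each finite set with some automorphism. In particular, its endomorphisms are injective.

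\begin{theorem}[\cite{Cores}]\label{thm:core}
Every $\omega$-categorical structure is homomorphically equivalent to an $\omega$-categorical model-complete core, unique up to isomorphism. In such a core every orbit of tuples is pp-definable, and hence preserved by all polymorphisms.
\end{theorem}

A polymorphism $s$ of arity six is \emph{pseudo-Siggers} if there are endomorphisms $e_1,e_2$ such that
\[ e_1(s(x,y,x,z,y,z))=e_2(s(y,x,z,x,z,y))\quad\text{for all }x,y,z. \]
In a model-complete core $\bC$ it follows that for all $a,b,c\in C^k$
\begin{equation}\label{eq:siggers}
s(a,b,a,c,b,c)\ \text{ and }\ s(b,a,c,a,c,b)\ \text{ lie in the same orbit.}
\end{equation}

\begin{theorem}[Barto and Pinsker~\cite{BP}, with~\cite{wonderland}]\label{thm:BP}
An $\omega$-categorical model-complete core without a pseudo-Siggers polymorphism pp-constructs $K_3$.
\end{theorem}

The next observation is standard.

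\begin{lemma}\label{lem:constants}
Let $\bC$ be a model-complete core with a pseudo-Siggers polymorphism, and let $c\in C^k$. Then $(\bC,c)$ is a model-complete core with a pseudo-Siggers polymorphism.
\end{lemma}
\begin{proof}
The first assertion is immediate from the definition. Given $s,e_1,e_2$, choose automorphisms $\alpha,\beta$ with $\alpha\hat s(c)=c$ and $\beta e_1\hat s(c)=c$. As $e_1\hat s=e_2\hat s$, the maps $\alpha s$, $\beta e_1\alpha^{-1}$, $\beta e_2\alpha^{-1}$ all fix $c$, and they satisfy the identity.
\end{proof}

\subsection{Stability}
A \emph{ladder of length $L$} for a formula $\phi(x;y)$ consists of tuples $a_1,\dots,a_L$ and $b_1,\dots,b_L$ such that $\phi(a_i;b_j)$ holds if and only if $i\leq j$. A structure is \emph{stable} if no formula has ladders of every length. Naming constants preserves stability. We need two classical facts.

\begin{theorem}\label{thm:stable}
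Let $\bA$ be stable.
\begin{enumerate}
\item \textup{(\cite[Chapter II]{Shelah})} Let $X\subseteq A^k$, let $\phi(x;y)$ be a formula, and let $\cB$ be the Boolean algebra of subsets of $X$ generated by the sets $\{a\in X\mid\phi(a;b)\}$. Then the Stone space of $\cB$ has finite Cantor--Bendixson rank.
\item \textup{(\cite[Chapter 5]{Poizat})} Let $H$ be a definable abelian group which is the union of finitely many sets definable with parameters. Then finitely many translates of one of these sets cover $H$.
\end{enumerate}
\end{theorem}

Our hypotheses pass to the core. For stability this is shown in greater generality in~\cite{BBM}.

\begin{lemma}\label{lem:inherit}
Let $\bC$ be the model-complete core of a stable $\omega$-categorical structure $\bA$. Then $\bC$ is stable. If $\bA$ carries a monoid, or an algebra in a congruence modular variety, then so does $\bC$.
\end{lemma}
\begin{proof}
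Let $\iota\colon\bC\to\bA$ and $h\colon\bA\to\bC$ be homomorphisms. Each tuple $a$ over $C$ lies in the orbit of $h\iota(a)$. So for every pp-formula $\phi$
\begin{equation}\label{eq:transfer}
\bC\models\phi(a)\quad\Longleftrightarrow\quad\bA\models\phi(\iota(a)).
\end{equation}
In particular $\iota$ is injective. By Theorem~\ref{thm:core}, every formula is equivalent in $\bC$ to a disjunction of pp-formulas, and $\iota$ maps ladders for this disjunction to ladders. Hence $\bC$ is stable.

Suppose that the pp-formula $\phi(x,z)$ defines the graph of an operation on $A$. Applying~\eqref{eq:transfer} to $\phi$ and to $\exists z\,\phi$, we see that $\phi$ defines an operation on $C$, which is preserved by $\iota$. So $\bC$ carries an algebra that embeds into the given one. This settles the congruence modular case.

In the monoid case we obtain a semigroup on $C$. By~\eqref{eq:transfer}, for every finite $F\subseteq C$ some idempotent acts as a two-sided identity on $F$. If $C$ had no identity, we could choose idempotents $u_1,u_2,\dots$ such that $u_{n+1}$ acts as an identity on $u_1,\dots,u_n$ and on some element on which $u_n$ does not. Then $u_iu_j=u_i$ if and only if $i\leq j$, contradicting stability.
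\end{proof}

\noindent\textbf{Conventions.}
In Sections~\ref{sect:modular}--\ref{sect:relations}, $\bC$ is a stable $\omega$-categorical model-complete core with a pseudo-Siggers polymorphism $s$. If $f$ is a polymorphism of arity $n$, then $s*f$ denotes the polymorphism $s(f(x^1),\dots,f(x^6))$ of arity $6n$, where $x^1,\dots,x^6$ are disjoint tuples of variables.

\section{Congruence Modular Algebras}\label{sect:modular}
A variety is \emph{congruence modular} if all its members have modular congruence lattices. An algebra is \emph{abelian} if $t(a,c)=t(a,d)$ implies $t(b,c)=t(b,d)$, for all terms $t$, elements $a,b$, and tuples $c,d$.

\begin{theorem}[Herrmann~\cite{Herrmann}; see~\cite{FM}]\label{thm:herrmann}
On every abelian algebra in a congruence modular variety there is an abelian group structure such that $x-y+z$ is a term operation.
\end{theorem}

The last step of the following proof adapts the classical argument that powers of a non-abelian algebra are unstable; see~\cite{BMcK}.

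\begin{proposition}\label{prop:modular}
If $\bC$ carries an algebra $\mathbf C$ in a congruence modular variety, then $(\bC,c)$ carries an abelian group for every $c\in C$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:herrmann} it suffices to show that $\mathbf C$ is abelian, for then $x-c+y$ is a pp-definable group operation. Every polymorphism $f$ of arity $n$ is a homomorphism $\mathbf C^n\to\mathbf C$. For $u,v\in C$, call $(w,w')\in C^n\times C^n$ an \emph{$(i,u,v)$-pair} if $w_i=u$, $w'_i=v$, and $w,w'$ agree elsewhere.

\smallskip\noindent\textbf{Claim 1.} If $f$ identifies one $(i,u,v)$-pair, then it identifies all of them.

Let $\beta$ be the kernel of the projection to coordinate $i$, let $\alpha$ be the kernel of the projection to the other coordinates, and put $\gamma=\alpha\wedge\ker f$. As $\alpha\wedge\beta$ is trivial, modularity gives $\alpha\wedge(\beta\vee\gamma)=\gamma$. Let $(w,w')$ and $(z,z')$ be $(i,u,v)$-pairs with $f(w)=f(w')$. Then $z\mathrel\beta w\mathrel\gamma w'\mathrel\beta z'$ and $z\mathrel\alpha z'$, so $z\mathrel\gamma z'$.

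We say that coordinate $i$ of $f$ \emph{separates} $u,v$ if $f$ identifies no $(i,u,v)$-pair.

\smallskip\noindent\textbf{Claim 2.} If $u\neq v$, then for every $N$ some polymorphism has at least $N$ coordinates that separate $u,v$.

We first show that $s$ has two. Otherwise, by Claim~1, there is an $i$ with $s(w)=\hat s(w_i)$ for all $w\in\{u,v\}^6$. The patterns $(x,y,x,z,y,z)$ and $(y,x,z,x,z,y)$ have different variables in position $i$. Substitute $(v,u)$ for the variable in position $i$ of the first pattern and $(u,u)$ for the other two. By~\eqref{eq:siggers}, the pairs $(\hat s(v),\hat s(u))$ and $(\hat s(u),\hat s(u))$ lie in the same orbit. This is impossible because $\hat s$ is injective.

Now suppose that coordinate $i$ of $f$ separates $u,v$, and let $(w,w')$ be an $(i,u,v)$-pair. At least two coordinates $j$ of $s$ separate $f(w),f(w')$. For each of them, coordinate $i$ in block $j$ of $s*f$ separates $u,v$, by Claim~1. So passing from $f$ to $s*f$ at least doubles the number of separating coordinates.

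\smallskip
Suppose that $t(a,c)=t(a,d)$ while $u=t(b,c)$ and $v=t(b,d)$ differ. Let $f$ be a polymorphism whose first $N$ coordinates separate $u,v$. For $i,j\leq N$ put
\[ b_j=f(\underbrace{b,\dots,b}_{j},a,\dots,a),\qquad d_i=f(c,\dots,c,d,c,\dots,c), \]
with $d$ in position $i$. Then $t(b_j,\hat f(c))=f(w)$ and $t(b_j,d_i)=f(w')$, where $(w,w')$ is an $(i,u,v)$-pair if $i\leq j$, and $w=w'$ if $i>j$. So the formula $t(y,x)\neq t(y,x')$ has a ladder of length $N$. As $N$ was arbitrary, this contradicts stability.
\end{proof}

\section{Monoids}\label{sect:monoids}
From now on $\bC$ carries a monoid $(C;\cdot,1)$. We regard each $C^k$ as a monoid under entrywise multiplication.

\subsection{Components}
The set $\{1\}$ is an orbit, so every polymorphism $f\colon C^n\to C$ is a monoid homomorphism. Its \emph{components} are the monoid endomorphisms
\[ f_i(x)=f(1,\dots,1,x,1,\dots,1), \]
with $x$ in position $i$. Values of different components commute, and
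\begin{equation}\label{eq:decomp}
f(x_1,\dots,x_n)=f_1(x_1)\cdots f_n(x_n).
\end{equation}
The components need not preserve the other relations of $\bC$. Note that the submonoid in the next lemma is not required to be pp-definable.

\begin{lemma}\label{lem:spread}
Let $Z$ be a definable submonoid of $C^k$ and let $a\in C^k\setminus Z$.
\begin{enumerate}
\item There are at least two indices $i$ with $s_i(a)\notin Z$.
\item For every $N$ there is a polymorphism $f$ with $f_i(a)\notin Z$ for at least $N$ indices $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $I\subseteq\{1,\dots,6\}$ let $a_I=\prod_{i\in I}s_i(a)$, and let $I^c$ be the complement of $I$. The product $a_Ia_{I^c}=\hat s(a)$ lies in the orbit of $a$, hence outside $Z$. If (1) fails, there is an $i$ with $s_j(a)\in Z$ for all $j\neq i$. Then $a_I\in Z$ whenever $i\notin I$, and consequently $a_I\notin Z$ whenever $i\in I$.

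Substitute $a$ for one tuple in~\eqref{eq:siggers} and $(1,\dots,1)$ for the other two. This shows that $a_I$ and $a_J$ lie in the same orbit when $(I,J)$ is one of
\[ (\{1,3\},\{2,4\}),\qquad(\{2,5\},\{1,6\}),\qquad(\{4,6\},\{3,5\}). \]
For one of these pairs we have $i\in I$ and $i\notin J$, a contradiction.

The components of $s*f$ are the maps $s_j\circ f_i$. By (1), each $i$ with $f_i(a)\notin Z$ gives two indices $j$ with $s_j(f_i(a))\notin Z$. So (2) follows by induction.
\end{proof}

Taking for $Z$ the equality relation, we see that any two distinct elements are distinguished by two components of $s$, and by arbitrarily many components of suitable polymorphisms.

\subsection{Pseudo-Siggers monoids}
Since one-generated submonoids have bounded size, we can fix $r\geq2$ such that $x^r$ is idempotent for all $x\in C$. Write $x\leq y$ if $x\in CyC$. This preorder is definable, so by stability it has no infinite strict chains. Hence every non-empty set has a maximal element. Moreover, no element is strictly below another element of its orbit, since iterating an automorphism would give an infinite chain.

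\begin{lemma}\label{lem:absorb}
If $x$ and $y$ commute and $x\leq xy$, then $y^rx=x$.
\end{lemma}
\begin{proof}
Write $x=pxyq$. Iterating gives $x=p^rx(yq)^r$, and so $x=x(yq)^r$. Thus $x=xyq'=yxq'$ for some $q'$. Iterating again gives $x=y^rx(q')^r$, and so $y^rx=x$.
\end{proof}

\begin{proposition}\label{prop:clifford}
The monoid is commutative, satisfies $x^{r+1}=x$, and has finitely many idempotents.
\end{proposition}
\begin{proof}
Call $a$ \emph{bad} if $a^{r+1}\neq a$ or $a$ is not central. Suppose that there is a bad element, and choose a maximal one, $a$. If $a^{r+1}\neq a$, put $(u,v)=(a^{r+1},a)$. Otherwise put $(u,v)=(ab,ba)$ for some $b$ that does not commute with $a$.

Let $N\geq2$. By Lemma~\ref{lem:spread} there is a polymorphism $f$ with $f_i(u)\neq f_i(v)$ for all $i\leq N$. The elements $a_i=f_i(a)$, for $i\leq N$, are bad and commute with each other. The element $\hat f(a)$ is in the orbit of $a$, so it is a maximal bad element, and $\hat f(a)\leq a_i$ by~\eqref{eq:decomp}. Hence $a_i\leq\hat f(a)\leq a_ia_j$ for distinct $i,j\leq N$. Lemma~\ref{lem:absorb} yields $a_j^ra_i=a_i$. It follows that $a_i^r=a_j^ra_i^r=a_j^r$. If $e$ denotes this common idempotent, then $a_i^{r+1}=ea_i=a_i$.

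So we must have $(u,v)=(ab,ba)$. The element $b_i=f_i(b)$ commutes with $a_j$ for $j\neq i$, but not with $a_i$. Put $w_j=a_1\cdots a_j$. If $i>j$, then $b_i$ commutes with $w_j$. If $i\leq j$, let $w$ be the product of the factors of $w_j$ other than $a_i$. Then $w^r\in\{e,1\}$, so $a_i=w_jw^{r-1}$. Since $b_i$ commutes with $w$, it does not commute with $w_j$. Thus $xy\neq yx$ has a ladder of length $N$ for every $N$, a contradiction. So there are no bad elements.

On idempotents, $e\leq e'$ now means $ee'=e$, which is a partial order. Suppose that there are infinitely many idempotents. Let $O$ be the orbit of an element that is maximal among the idempotents with infinite orbit. For $a\in O$ we have $\hat s(a)\in O$, and $s_i(a)$ is an idempotent above $\hat s(a)$. So $s_i(a)$ equals $\hat s(a)$ or is one of the finitely many elements with finite orbit. By the pigeonhole principle there are distinct $a,b\in O$ such that, for each $i$,
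\[ s_i(a)=s_i(b)\qquad\text{or}\qquad (s_i(a),s_i(b))=(\hat s(a),\hat s(b)). \]
By Lemma~\ref{lem:spread}, the second alternative holds for two indices $i\neq j$. The element $s(a,\dots,a,b,a,\dots,a)$, with $b$ in position $j$, lies in $O$, and by~\eqref{eq:decomp} it is below both $\hat s(a)$ and $\hat s(b)$. As $O$ is an antichain, $\hat s(a)=\hat s(b)$. This contradicts the injectivity of $\hat s$.
\end{proof}

\section{Relations}\label{sect:relations}
By Proposition~\ref{prop:clifford} and Lemma~\ref{lem:constants} we may name the idempotents by constants. So in this section $\bC$ also has the following property.
\begin{itemize}
\item[(A)] $\bC$ carries a commutative monoid that satisfies $x^{r+1}=x$ for some $r\geq2$. There are finitely many idempotents, and each is named by a constant.
\end{itemize}

\subsection{Affine hulls}
The definitions in this subsection need only (A) and $\omega$-categoricity. For an idempotent $e\in C^k$ let
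\[ G_e=\{x\in C^k\mid x^r=e\},\qquad U_e=\{x\in C^k\mid x^re=e\}. \]
Then $G_e$ is an abelian group with neutral element $e$ and inverse $x\mapsto x^{r-1}$. We write it additively. The set $U_e$ is a definable submonoid of $C^k$, and $x\mapsto xe$ is a homomorphism $U_e\to G_e$.

Let $R\subseteq C^k$ be non-empty and pp-definable. Let $e_R$ be the product of the finitely many idempotents $x^r$ with $x\in R$, so that $R\subseteq U_{e_R}$. The \emph{affine hull} $K_R$ of $R$ is the smallest coset in $G_{e_R}$ that contains $Re_R$. It is a coset of the subgroup $H_R$ generated by the elements $xe_R-ye_R$ with $x,y\in R$. The pp-definable sets
\[ \{x_0e_R-x_1e_R+x_2e_R-\dots+x_{2t}e_R\mid x_0,\dots,x_{2t}\in R\} \]
increase with $t$ and have union $K_R$. As there are finitely many orbits, $K_R$ equals one of them. So $K_R$ and $H_R$ are pp-definable.

\begin{definition}
The relation $R$ is \emph{thick} if for every finite $F\subseteq H_R$ there is an $x\in K_R$ with $x+F\subseteq R$. An $\omega$-categorical structure is \emph{generically affine} if it satisfies (A) and all its non-empty pp-definable relations are thick.
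\end{definition}

In the language of stable groups, $R$ is thick if it contains every generic type of $K_R$.

\subsection{Thickness}
We need two observations about a polymorphism $f$ and an idempotent $e\in C^k$. Since $e$ consists of constants, $\prod_if_i(e)=e$. First, this gives $f_i(e)\geq e$ for every idempotent $e$, and hence $f_i(U_e)\subseteq U_e$. Second, let $m$ be the number of idempotents of $C^k$. Dropping the factors that do not change the partial product, we find a set $I(f,e)$ of indices such that
\begin{equation}\label{eq:support}
|I(f,e)|\leq m\qquad\text{and}\qquad\prod_{i\in I(f,e)}f_i(e)=e.
\end{equation}

\begin{lemma}\label{lem:bottom}
Every non-empty pp-definable $R\subseteq C^k$ meets $G_{e_R}$.
\end{lemma}
\begin{proof}
Choose $x\in R$ such that $e=x^r$ is minimal. It suffices to show $R\subseteq U_e$, for then $e=e_R$. Suppose that $y\in R\setminus U_e$. By Lemma~\ref{lem:spread} there are a polymorphism $f$ and an index $i\notin I(f,e)$ with $f_i(y)\notin U_e$. Let $z=f(x,\dots,x,y,x,\dots,x)\in R$, with $y$ in position $i$. By~\eqref{eq:support}, $z^r=e\,f_i(y)^r$. This is strictly below $e$, a contradiction.
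\end{proof}

\begin{theorem}\label{thm:thick}
The structure $\bC$ is generically affine.
\end{theorem}
\begin{proof}
Let $R\subseteq C^k$ be non-empty and pp-definable. Put $e=e_R$, $G=G_e$, and $P=R\cap G$. The set $P$ is pp-definable, and it is non-empty by Lemma~\ref{lem:bottom}.

Let $\cB$ be the countable Boolean algebra of subsets of $G$ generated by the translates of $P$, and let $\Sigma$ be its space of ultrafilters. For $x\in G$ let $[x]=\{D\in\cB\mid x\in D\}$. For $W\subseteq G$ let $\overline W$ be the closure of $\{[x]\mid x\in W\}$ in $\Sigma$. By Theorem~\ref{thm:stable}, the Cantor--Bendixson ranks of the points of $\Sigma$ are bounded by an integer $\rho$. Both $G$, by translation, and $\Aut(\bC)$ act on $\Sigma$ by homeomorphisms, which preserve rank.

Let $\Omega$ be the set of points of maximal rank in $\overline P=\{p\in\Sigma\mid P\in p\}$. By compactness, $\Omega$ is finite, and it is invariant under $\Aut(\bC)$. Hence
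\[ S=\{g\in G\mid g+\Omega=\Omega\} \]
is a definable subgroup of $G$. It suffices to prove that $H_R\subseteq S$. Indeed, let $F\subseteq S$ be finite and $p\in\Omega$. Then $P$ and all sets $P-g$ with $g\in F$ belong to $p$. So they have a common element $x$, and we get $x\in K_R$ and $x+F\subseteq R$.

For each $p\in\Omega$ choose a sequence $a_p^1,a_p^2,\dots$ in $P$ such that $[a_p^j]$ converges to $p$. Let $a^j$ be the concatenation of the tuples $a_p^j$ for $p\in\Omega$. By Ramsey's theorem and diagonalisation, we may pass to a subsequence such that for every $L$
\begin{equation}\label{eq:indisc}
\text{all tuples }(a^{j_1},\dots,a^{j_{2L}})\text{ with }L\leq j_1<\dots<j_{2L}\text{ lie in one orbit.}
\end{equation}

\smallskip\noindent\textbf{Claim 1.} For every $D\in\cB$ there is an $L$ with the following property: if $\alpha\in\Aut(\bC)$, $p\in\Omega$, and $a_p^j\in\alpha D$ for all $j$ with $L\leq j<2L$, then $\alpha D\in p$.

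The sets $\alpha D$ are instances of one formula. Choose $L$ such that this formula has no ladder of length $L$. Suppose that $\alpha D$ contains the given $L$ terms but $\alpha D\notin p$. By convergence, $\alpha D$ omits $L$ later terms. By~\eqref{eq:indisc}, for each $t\in\{1,\dots,L\}$ some image $D_t$ of $D$ under an automorphism contains $a_p^j$ for $L+t\leq j<2L+t$ and omits $a_p^j$ for $2L+t\leq j<3L+t$. For $i,t\leq L$ we then have $a_p^{2L+i-1}\in D_t$ if and only if $i\leq t$. This is a ladder of length $L$, which proves the claim.

\smallskip
Let $f$ be a polymorphism of arity $n$. All limits below are taken along one fixed non-principal ultrafilter on the positive integers. For $p\in\Omega$ define
\[ p^f=\lim_{j_1}\cdots\lim_{j_n}\,[f(a_p^{j_1},\dots,a_p^{j_n})]\in\Sigma. \]

\smallskip\noindent\textbf{Claim 2.} Every $q\in\Omega$ equals $p^f$ for some $p\in\Omega$.

Otherwise there is a $D\in\cB$ that belongs to all $p^f$ but not to $q$. Let $L$ be as in Claim~1. Consider the tuples $(j_1,\dots,j_n)$ such that $f(a_p^{j_1},\dots,a_p^{j_n})\in D$ for all $p\in\Omega$. Since $\Omega$ is finite, the definition of the iterated limit provides such tuples with all entries arbitrarily large. Choose $L$ of them, $(j_1^t,\dots,j_n^t)$ for $t=1,\dots,L$, with $L\leq j_i^1<\dots<j_i^L$ for each $i$.

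By~\eqref{eq:indisc}, each of the $n$ tuples $(a^{j_i^1},\dots,a^{j_i^L})$ lies in the orbit of $(a^L,\dots,a^{2L-1})$. By Theorem~\ref{thm:core}, so does the result of applying $f$ to them. Hence there is an automorphism $\alpha$ with $a_p^j\in\alpha D$ for all $p\in\Omega$ and $L\leq j<2L$. By Claim~1, $\alpha D$ belongs to every point of $\Omega$. As $\Omega$ is invariant, the same is true of $D$. This contradicts $D\notin q$.

\smallskip
Define $g_i\colon U_e\to G$ by $g_i(x)=f_i(x)e$. Put $Y_i=g_i(P)$ for $i\in I(f,e)$, and $Y_i=g_i(R)$ for the other indices. Let $x_1,\dots,x_n\in R$ with $x_i\in P$ for $i\in I(f,e)$. Then $f(x_1,\dots,x_n)$ lies in $R$, and its $r$-th power is $e$ by~\eqref{eq:support}. So it lies in $P$ and equals $g_1(x_1)+\dots+g_n(x_n)$. In particular,
\begin{equation}\label{eq:sum}
Y_1+\dots+Y_n\subseteq P.
\end{equation}

\smallskip\noindent\textbf{Claim 3.} We have $Y_i-Y_i\subseteq S$ for all but at most $(\rho+1)|\Omega|$ indices $i$.

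Let $q\in\Omega$, and write $q=p^f$ by Claim~2. Define
\[ q_{n+1}=[e],\qquad q_i=\lim_j\,\big(g_i(a_p^j)+q_{i+1}\big)\quad(i=n,\dots,1). \]
Since translations are continuous, $q_1=q$. The point $q_i$ is a limit of points of the same rank as $q_{i+1}$, and it has a neighbourhood in which all other points have smaller rank than $q_i$. So either $q_i$ has larger rank than $q_{i+1}$, or $q_i=y_i+q_{i+1}$ for some $y_i\in Y_i$. The first case occurs for a set $J_q$ of at most $\rho$ indices. Following the recursion from $i=n$ down to $i=1$, we obtain
\begin{equation}\label{eq:q}
q\in\overline{\textstyle\sum_{i\in J_q}Y_i}+\sum_{i\notin J_q}y_i.
\end{equation}
Let $J=\bigcup_{q\in\Omega}J_q$. Let $\Omega_0$ consist of those points of $\overline{\sum_{i\in J}Y_i}$ that have the same rank as the points of $\Omega$. Then
\[ \Omega=\Omega_0+\sum_{i\notin J}Y_i, \]
where $\subseteq$ follows from~\eqref{eq:q} and $\supseteq$ from~\eqref{eq:sum}.

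Starting with $\Omega_0$, add the sets $Y_i$ with $i\notin J$ one at a time. The cardinality never decreases and ends at $|\Omega|$, so it increases in fewer than $|\Omega|$ steps. Consider any other step, from $\Omega'$ to $\Omega'+Y_i$. Here $\Omega'+y=\Omega'+Y_i$ for every $y\in Y_i$, so every element of $Y_i-Y_i$ stabilises $\Omega'$. It then stabilises $\Omega$, which is a union of translates of $\Omega'$. As $|J|\leq\rho|\Omega|$, the claim follows.

\smallskip
Finally, let $x,y\in R$ and $z=xy^{r-1}$. The set $Z=\{w\in U_e\mid we\in S\}$ is a definable submonoid of $C^k$. For every polymorphism $f$ and every $i\notin I(f,e)$ we have $f_i(z)\in U_e$ and
\[ f_i(z)e=g_i(x)-g_i(y)\in Y_i-Y_i. \]
By Claim~3, at most $m+(\rho+1)|\Omega|$ components of $f$ map $z$ outside $Z$. This bound does not depend on $f$, so $z\in Z$ by Lemma~\ref{lem:spread}. Thus $xe-ye\in S$, and $H_R\subseteq S$.
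\end{proof}

\section{Polynomial-Time Tractable Templates}\label{sect:tractable}
Until Section~\ref{sect:class}, $\bC$ is any stable generically affine structure with a finite signature.

\subsection{Generic solutions}
Consider an instance $R_1(x_1)\wedge\dots\wedge R_\ell(x_\ell)$ on a set $V$ of variables. Here each $R_j$ is a non-empty pp-definable relation, each $x_j$ is a tuple of distinct variables, and every variable occurs in some $x_j$. The instance is \emph{arc-consistent} if, for each $v\in V$, all constraints containing $v$ have the same projection $D_v$ to $v$. In this case let $e\in C^V$ be the idempotent with $e(v)=e_{D_v}$. Then $e(x_j)=e_{R_j}$ for all $j$. We define
\[ T=\{\sigma\in G_e\mid\sigma(x_j)\in K_{R_j}\text{ for all }j\},\qquad T_j=\{\sigma(x_j)\mid\sigma\in T\}. \]
These sets are pp-definable.

\begin{lemma}\label{lem:generic}
For an arc-consistent instance the following hold.
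\begin{enumerate}
\item If $\sigma$ is a solution, then $\sigma e\in T$.
\item If $R_je_{R_j}\subseteq T_j$ for all $j$, then there is a solution.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item holds because $R_je_{R_j}\subseteq K_{R_j}$. For the second, fix $\tau\in T$. Then $T=\tau+H$ for the definable group
\[ H=\{h\in G_e\mid h(x_j)\in H_{R_j}\text{ for all }j\}. \]
The set $T_j$ is a coset between $R_je_{R_j}$ and $K_{R_j}$, so it equals $K_{R_j}$.

If there is no solution, then $H$ is the union of the sets $N_j=\{h\in H\mid(\tau+h)(x_j)\notin R_j\}$. By Theorem~\ref{thm:stable} there are $j$ and a finite $F\subseteq H$ with $H=N_j-F$. Since $R_j$ is thick, some $a\in K_{R_j}$ satisfies $a+g(x_j)\in R_j$ for all $g\in F$. Since $T_j=K_{R_j}$, there is an $h\in H$ with $(\tau+h)(x_j)=a$. Then $h+g\notin N_j$ for all $g\in F$, a contradiction.
\end{proof}

\subsection{Linear systems}
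To compute the sets $T_j$ we pass to finite groups.

\begin{theorem}[Baur~\cite{Baur}]\label{thm:baur}
Every countable $\omega$-categorical module over a countable ring is a direct sum of finite modules.
\end{theorem}

\begin{lemma}\label{lem:linear}
Fix $k$. Given an arc-consistent instance with constraints of arity at most $k$, the orbits contained in each $T_j$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the finite set of non-empty pp-definable relations of arity at most $k$. Fix a representative of each orbit of tuples of length at most $k$, and let $F\subseteq C$ be the set of their entries. Form the finite direct sum
\[ M=\bigoplus_{\varepsilon}G_\varepsilon\oplus\bigoplus_{R\in\mathcal R}H_R, \]
where $\varepsilon$ ranges over the idempotents of $C$. Let $\Lambda$ be the ring of endomorphisms of $M$ generated by the projections onto the summands and by the coordinate maps $H_R\to G_\varepsilon$, extended by zero to the other summands. All of this is definable in $\bC$, so $M$ is an $\omega$-categorical $\Lambda$-module.

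View each element of $F$ as an element of the summand $G_\varepsilon$ that contains it. By Theorem~\ref{thm:baur}, $F$ lies in a finite direct summand of the module $M$. The projection $\pi$ onto this summand is $\Lambda$-linear. It therefore restricts to an endomorphism of each $G_\varepsilon$ with finite image, it fixes $F$, and applied entrywise it preserves each $H_R$. It also preserves each $K_R$, because $K_R$ contains one of the representatives.

Hence a representative $a$ lies in $T_j$ if and only if there is a $\sigma\in T$ with $\sigma(x_j)=a$ and $\sigma(v)\in\pi(G_{e(v)})$ for all $v\in V$. This is a system of coset constraints over fixed finite abelian groups. Such systems can be solved in polynomial time~\cite{FV}.
\end{proof}

\subsection*{The algorithm}
Let $k\geq2$ bound the arities of the relations of $\bC$. We write each atomic formula of the input as a pp-definable relation applied to distinct variables, and we store this relation as a set of orbits.
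\begin{enumerate}
\item If some relation is empty, reject.
\item If two constraints have different projections to a common variable, restrict both to the intersection of these projections and return to (1).
\item Compute the sets $T_j$, and replace each $R_j$ by $\{a\in R_j\mid ae_{R_j}\in T_j\}$. If a relation has changed, return to (1). Otherwise accept.
\end{enumerate}

\begin{theorem}\label{thm:alg}
The algorithm decides $\Csp(\bC)$ in polynomial time.
\end{theorem}
\begin{proof}
All relations remain pp-definable and of arity at most $k$. There are finitely many such relations, so step (2) and the replacement in step (3) can be done with fixed tables. The sets $T_j$ are computed by Lemma~\ref{lem:linear}. Each return to (1) removes an orbit from some constraint, so the number of rounds is linear.

Step (2) loses no solution, and neither does step (3), by the first item of Lemma~\ref{lem:generic}. So rejection is correct. Acceptance is correct by the second item.
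\end{proof}

The next statement separates the two cases of Theorem~\ref{thm:main} without any complexity-theoretic assumption.

\begin{proposition}\label{prop:disjoint}
The structure $\bC$ does not pp-construct $K_3$.
\end{proposition}
\begin{proof}
Let $E\subseteq C^d\times C^d$ be pp-definable and suppose that $K_3$ maps homomorphically to $(C^d;E)$. We show that $K_4$ does too, so that $(C^d;E)$ is not $3$-colourable.

Replace $E$ by $E\cap E^{-1}$, and then repeatedly delete the edges that lie in no triangle. This process stops, because there are finitely many orbits. So we may assume that $E$ is non-empty, symmetric, and pp-definable, and that each edge lies in a triangle. Then $e_E=(\varepsilon,\varepsilon)$ for some idempotent $\varepsilon\in C^d$. If $b,u,v$ form a triangle, then
\[ (b\varepsilon,b\varepsilon)=(b\varepsilon,u\varepsilon)-(v\varepsilon,u\varepsilon)+(v\varepsilon,b\varepsilon)\in K_E. \]
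Consider the instance with four disjoint $d$-tuples of variables and the constraint $E$ on any two of them. It is arc-consistent. For $(a,b)\in E$, the assignment $(a\varepsilon,b\varepsilon,b\varepsilon,b\varepsilon)$ and its rearrangements lie in $T$. So the instance has a solution by Lemma~\ref{lem:generic}.
\end{proof}

\subsection{The classification}\label{sect:class}
The following statement contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:class}
Let $\bA$ be a stable $\omega$-categorical structure with a finite signature that carries a monoid or an algebra in a congruence modular variety. Let $\bC$ be its model-complete core. The following are equivalent.
\begin{enumerate}
\item $\bC$ has a pseudo-Siggers polymorphism.
\item Some expansion of $\bC$ by finitely many constants is generically affine.
\item $\bA$ does not pp-construct $K_3$.
\end{enumerate}
If these conditions hold, then $\Csp(\bA)$ is in P. Otherwise it is NP-hard.
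\end{theorem}
\begin{proof}
By Lemma~\ref{lem:inherit}, $\bC$ satisfies the same hypotheses as $\bA$. Assume (1). By Lemma~\ref{lem:constants} we may add constants freely, and by Proposition~\ref{prop:modular} we may then assume that $\bC$ carries a monoid. After naming its idempotents we have (A), by Proposition~\ref{prop:clifford}. Now (2) is Theorem~\ref{thm:thick}.

Assume (2). The expansion is stable, so by Proposition~\ref{prop:disjoint} it does not pp-construct $K_3$. Then neither does $\bC$, nor $\bA$, and (3) holds. Moreover, $\Csp(\bA)=\Csp(\bC)$ is in P by Theorem~\ref{thm:alg}. Finally, (3) implies (1) by Theorem~\ref{thm:BP}, and if (3) fails then $\Csp(\bA)$ is NP-hard.
\end{proof}

\begin{example}
Let $G$ be the direct sum of countably many copies of $\mathbb Z_4$, and adjoin an absorbing element $\bot$. Equip $G\cup\{\bot\}$ with addition, with the relation $x=\bot\vee y=\bot$, and with the two relations on $G$ given by $x\neq y$ and by $2x=2y\Rightarrow u=v$. This structure is stable and $\omega$-categorical. It is a model-complete core because $G$ is homogeneous. An isomorphism $G^6\to G$, extended so that $\bot$ is absorbing, is a pseudo-Siggers polymorphism. So the CSP is in P.
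\end{example}

\begin{remark}\label{rem:sharp}
One cannot replace `NP-hard' by `NP-complete'. Take a stable $\omega$-categorical structure with an undecidable CSP~\cite{BBHS}. Adjoin elements $0$ and $1$, let $1$ be an identity, and let all other products be $0$. The resulting structure satisfies our hypotheses, and its CSP is undecidable.

Nor can stability be omitted. The countable atomless Boolean algebra with $\neq$ is a model-complete core that has a pseudo-Siggers polymorphism and pp-constructs $K_3$~\cite{BKOPP}.
\end{remark}

\section{Conclusion and Future Work}\label{sect:conclusion}
The pseudo-Siggers identity produces polymorphisms with arbitrarily many non-trivial coordinates, while stability limits what these coordinates can do. For monoids and congruence modular algebras, the two facts together leave only generically affine templates. The following questions are not answered here.
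\begin{itemize}
\item Does Theorem~\ref{thm:main} hold for all stable $\omega$-categorical templates? This is the same as asking whether monoids can be replaced by semigroups, since every structure carries the semigroup $xy=x$. A positive answer would contain the finite-domain dichotomy, which our proof does not use.
\item Does it hold for every binary operation with an identity element? Associativity is not essential for Lemma~\ref{lem:spread}, but we use it in Proposition~\ref{prop:clifford}.
\item Is there a dichotomy for $\omega$-categorical expansions of groups if stability is weakened to the absence of the independence property? The Cantor--Bendixson rank in the proof of Theorem~\ref{thm:thick} is then no longer available.
\end{itemize}

\end{document}
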